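\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\minotimes}{\otimes_{\rm min}}
\newcommand{\vnotimes}{\mathbin{\overline{\otimes}}}

\title{Gradient forms and solidity of Hecke von Neumann algebras}
\author{Claude}
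\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cN_q(W)$ be the Hecke von Neumann algebra of a finite rank Coxeter group $W$. Its solidity has been understood for $q=1$, for right-angled $W$, and when all reflections have finite centralizers. We settle the question for every $W$ and every multi-parameter $q$: the algebra is solid if and only if it has the Akemann--Ostrand property, if and only if $W$ does not contain $\mathbb{Z}\times\mathbb{F}_2$. For irreducible $W$ we further show that the non-amenable part of $\cN_q(W)$ is a direct sum of prime factors, and that tensor products of these factors have a unique prime factorization. The proof decomposes the identity bimodule at infinity according to walls, which are also translates of the supports of the gradient maps of the word length.
\end{abstract}

\maketitle

\section{Introduction}

Ozawa proved in \cite{OzawaSolid} that every diffuse subalgebra of the von Neumann algebra of a word hyperbolic group has an amenable relative commutant. He called this property `solidity'. A non-amenable solid factor is prime, meaning that it is not a tensor product of two II$_1$ factors. A relative version of the argument led Ozawa and Popa \cite{OzawaPopa} to their unique prime factorization theorems.

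The proof in \cite{OzawaSolid} has two halves. The first is the Akemann--Ostrand property: modulo compact operators, left and right multiplications behave as they do on the coarse bimodule. The second half turns this into a statement on commutants and is quite general. The first half needs input from the algebra at hand. Three sources of such input are relevant here:
\begin{enumerate}
\item[(I.1)] Amenable actions on boundaries that are small at infinity \cite[Chapter 15]{BO};
\item[(I.2)] Decompositions as amalgamated free products or graph products, see \cite{BCC}, \cite{KEY};
\item[(I.3)] Gradient forms \cite{CaspersGradient}, \cite{CIW}.
\end{enumerate}
In (I.3) one starts from a Laplace type operator $\Delta$ and studies the {\it gradient maps}
\begin{equation}\label{Eqn=Psi}
\Psi^{a,b}(x)=a\Delta(xb)+\Delta(ax)b-\Delta(axb)-a\Delta(x)b .
\end{equation}
Caspers \cite{CaspersGradient} showed that Hilbert--Schmidt estimates on these maps yield weak containment in the coarse bimodule, and he deduced strong solidity of the free quantum groups. Our argument resembles his in that the obstruction to being coarse lies where \eqref{Eqn=Psi} is supported. We consider algebras for which the gradient maps are usually not even compact.

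\vspace{0.3cm}

These are the Hecke von Neumann algebras $\cN_q(W)$ of \cite{Dymara}, \cite{DDJO}. They deform the von Neumann algebra of a Coxeter group $W$ by replacing the generators with self-adjoint operators $T_s$ that satisfy the braid relations and $(T_s-q_s^{1/2})(T_s+q_s^{-1/2})=0$. They are the coefficient algebras of weighted $L^2$-cohomology. They also occur as commutants of the Iwahori-spherical representations of groups acting on buildings, see \cite{RaumSkalski}. The following is known.
\begin{enumerate}
\item $\cN_q(W)$ is amenable if and only if $W$ is amenable \cite{CKL}.
\item For $q=1$ the algebra is strongly solid unless $W$ contains $\mathbb{Z}\times\mathbb{F}_2$ \cite{BGO}.
\item For right-angled $W$ the algebra is a graph product. Its center was found in \cite{Garncarek}, \cite{RaumSkalski}. Its strong solidity was studied in \cite{CaspersCartan}, \cite{BCW} and characterized in \cite{BCC}.
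\item If all reflections have finite centralizers, then $\cN_q(W)$ has the Akemann--Ostrand property \cite{Klisse}. This is exactly the case in which the gradient maps of the word length are Hilbert--Schmidt \cite{BCW}.
\end{enumerate}
To our knowledge solidity for general $W$ and $q$ has remained open, even for word hyperbolic $W$. The $(2,3,7)$ triangle group shows the difficulty. It does not split as an amalgam, its reflections have infinite centralizers, and for $q\neq1$ the group theoretic arguments do not apply.

\vspace{0.3cm}

Call a set $I$ of Coxeter generators {\it indefinite} if the group $W_I$ that it generates is irreducible and neither finite nor affine. Let $I^\perp$ be the set of generators outside $I$ that commute with all of $I$. We prove the following.

\vspace{0.3cm}

\noindent{\it Key result.} For every $W$ and $q$, the left and right actions of the reduced Hecke C$^\ast$-algebra are jointly continuous for the minimal tensor norm, modulo the ideal generated by the compact operators and the projections onto the spaces $\ell_2(W_{I^\perp})$ with $I$ indefinite.

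\vspace{0.3cm}

The gradient maps turn out to be supported precisely on walls. We decompose a representation at infinity according to the walls that survive. These walls form a root subsystem $\Theta$. If $\Theta$ is not of finite or affine type, then the summand lives on cosets of some $W_{I^\perp}$. In the other case we cancel the commutators with the right action by passing to Hecke operators attached to $\Theta$. This produces an injective algebra that contains the left action and commutes with the right action. The last step is modelled on Lusztig's first reduction theorem for affine Hecke algebras \cite{Lusztig}.

Hecke von Neumann algebras may have atoms, so we formulate solidity for corners.

\begin{dfn}
A finite von Neumann algebra $\cM$ is {\bf solid} if $\cQ'\cap p\cM p$ is amenable for every projection $p\in\cM$ and every diffuse von Neumann subalgebra $\cQ\subseteq p\cM p$.
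\end{dfn}

Our main results hold for all Coxeter systems of finite rank and all positive multi-parameters.

\vspace{0.3cm}

\noindent{\bf Theorem A.} The following are equivalent:
\begin{enumerate}
\item $\cN_q(W)$ has the Akemann--Ostrand property AO$^+$ (Definition \ref{Dfn=AO});
\item $\cN_q(W)$ is solid;
\item $W_{I^\perp}$ is finite for every indefinite $I$;
\item $W$ has no subgroup isomorphic to $\mathbb{Z}\times\mathbb{F}_2$.
\end{enumerate}

\vspace{0.3cm}

\noindent{\bf Theorem B.} Let $W$ be irreducible and neither finite nor affine. Then the non-amenable part of $\cN_q(W)$ is a non-zero direct sum of prime II$_1$ factors. Finite tensor products of such factors have a unique prime factorization (Theorem \ref{Thm=UPF}).

\vspace{0.3cm}

Theorem A covers all word hyperbolic Coxeter groups. It also covers those whose proper standard parabolic subgroups are amenable, such as the Weyl group of type $E_{10}$. Theorem B needs no solidity assumption. It follows from Theorem \ref{Thm=Commuting}, which locates a diffuse subalgebra with non-amenable commutant inside a product of two parabolic subalgebras. Primeness of group factors in negative curvature has a large literature, see for instance \cite{Prime}, and we claim no novelty for primeness at $q=1$. We do not prove {\it strong} solidity; see Remark \ref{Rmk=Strong}.

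\vspace{0.3cm}

\noindent{\it Structure.} Section \ref{Sect=Prelim} fixes notation and lists the results that we quote. Section \ref{Sect=Gradient} computes the gradient maps and Section \ref{Sect=Flat} contains two lemmas on roots. The key result is proved in Section \ref{Sect=Coarse}. Theorems A and B are proved in Sections \ref{Sect=Solid} and \ref{Sect=Prime}. The part of the argument that is due to Ozawa is placed in Appendix \ref{Sect=Appendix}.

\section{Preliminaries}\label{Sect=Prelim}

\subsection{Coxeter groups}
We refer to \cite{Humphreys}, \cite{BB} for the basic theory.

\vspace{0.3cm}

\noindent{\bf Assumption.} $(W,S)$ is a Coxeter system with $S$ finite, Coxeter matrix $(m_{st})$ and word length $|\cdot|$.

\vspace{0.3cm}

Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and bilinear form $(\alpha_s|\alpha_t)=-\cos(\pi/m_{st})$. The group acts on $V$ by $sv=v-2(v|\alpha_s)\alpha_s$. The set of roots $\Phi=\{w\alpha_s\}$ splits into the positive roots $\Phi^+$ and their negatives. We write $r_\alpha\in W$ for the reflection in $\alpha\in\Phi$, and $\hgt(v)$ for the sum of the coordinates of $v\in V$. For $g\in W$ put
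\[
N(g)=\{\gamma\in\Phi^+\mid g\gamma<0\}.
\]
This set has $|g|$ elements, and $N(s)=\{\alpha_s\}$. Further, $|gs|<|g|$ if and only if $g\alpha_s<0$.

Let $I\subseteq S$ have a connected Coxeter diagram. By Perron--Frobenius, the least eigenvalue of the matrix $((\alpha_s|\alpha_t))_{s,t\in I}$ has an eigenvector with strictly positive entries. The group $W_I$ is finite, affine or indefinite according to whether this eigenvalue is positive, zero or negative. In the first two cases $W_I$ is amenable, and in the third it contains $\mathbb{F}_2$ \cite[Section 17.2]{Davis}. We need four more facts.
\begin{enumerate}
\item[(C1)] If $(v|\alpha_s)\leq0$ for all $s$, then the stabilizer of $v$ lies in $W_K$, where $K=\{s\mid(v|\alpha_s)=0\}$ \cite[Section 5.13]{Humphreys}.
\item[(C2)] Only finitely many positive roots have height below a given bound.
\item[(C3)] Let $K\subseteq S$ and let $d$ be the shortest element of $W_KdW_K$. Then $|wd|=|dw|=|w|+|d|$ for $w\in W_K$. Each element of the double coset can be written as $wdw'$ with $w,w'\in W_K$ and lengths adding up. Moreover $W_K\cap dW_Kd^{-1}=W_{K\cap dKd^{-1}}$ \cite[Section 2.3]{AB}.
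\item[(C4)] If all irreducible components of $W_K$ are infinite, then the normalizer of $W_K$ is $W_K\times W_{K^\perp}$; see \cite{DeodharRoot} and \cite[Lemma 2.1]{CapraceMarquis}.
\end{enumerate}
To see (C2), note that by \cite[Proposition 4.5.5]{BB} the positive numbers among the $(\gamma|\alpha_s)$, $\gamma\in\Phi$, are bounded below by some $\varepsilon>0$. A non-simple positive root $\gamma$ has $(\gamma|\alpha_s)>0$ for some $s$, because $(\gamma|\gamma)=1$. Then $s\gamma$ is positive and has height at most $\hgt(\gamma)-2\varepsilon$. So $\gamma=w\alpha_t$ for some $t\in S$ and $|w|\leq\hgt(\gamma)/2\varepsilon$.

\subsection{Root subsystems}
A possibly empty set $\Theta\subseteq\Phi$ is a {\bf root subsystem} if $r_\alpha\beta\in\Theta$ for all $\alpha,\beta\in\Theta$. Let $W_\Theta$ be the group generated by its reflections, and put
\[
\Theta^+=\Theta\cap\Phi^+,\qquad \Sigma_\Theta=\{\alpha\in\Theta^+\mid N(r_\alpha)\cap\Theta=\{\alpha\}\}.
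\]
The following results are due to Deodhar \cite{DeodharRefl} and Dyer \cite{DyerRefl}.
\begin{enumerate}
\item[(R1)] The $r_\alpha$ with $\alpha\in\Sigma_\Theta$ are Coxeter generators of $W_\Theta$. Each root of $\Theta^+$ is a non-negative combination of $\Sigma_\Theta$. For distinct $\alpha,\beta\in\Sigma_\Theta$ we have $(\alpha|\beta)=-\cos(\pi/m)$ if $r_\alpha r_\beta$ has finite order $m$, and $(\alpha|\beta)\leq-1$ otherwise.
\item[(R2)] For $y\in W_\Theta$ and $\alpha\in\Sigma_\Theta$, the element $r_\alpha y$ is shorter than $y$ in these generators if and only if $y^{-1}\alpha<0$.
\item[(R3)] $W$ is the disjoint union of the sets $yX_\Theta$, $y\in W_\Theta$, where $X_\Theta=\{x\in W\mid x^{-1}\Theta^+\subseteq\Phi^+\}$.
\end{enumerate}
Set $G_\Theta=\{g\in W\mid g\Theta^+=\Theta^+\}$. By (R3) the stabilizer of the set $\Theta$ is $G_\Theta W_\Theta$. If $N(g)\cap\Theta=\emptyset$, then $(g\Theta)^+=g\Theta^+$ and $\Sigma_{g\Theta}=g\Sigma_\Theta$.

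\subsection{Hecke von Neumann algebras}
Fix numbers $q_s>0$, $s\in S$, that agree on conjugate generators. Put $c_s=q_s^{1/2}-q_s^{-1/2}$, and $c_\alpha=c_s$ for $\alpha\in W\alpha_s$. On $\ell_2(W)$ we have the translations $\lambda_g\delta_w=\delta_{gw}$ and $\rho_g\delta_w=\delta_{wg^{-1}}$, and $\ell_\infty(W)$ acts by multiplication. For $\alpha\in\Phi$ and $t\in S$, let $P_\alpha$ be the indicator function of $\{w\mid w^{-1}\alpha<0\}$ and let $P_t^r$ be that of $\{w\mid w\alpha_t<0\}$. Then $\lambda_gP_\alpha\lambda_g^\ast=P_{g\alpha}$. The left and right Hecke operators are
\begin{equation}\label{Eqn=Hecke}
T_s=\lambda_s+c_sP_{\alpha_s},\qquad T_t^r=\rho_t+c_tP_t^r .
\end{equation}
They generate commuting C$^\ast$-algebras $\sfA$ and $\sfA^r$. The {\bf Hecke von Neumann algebra} is
\[
\cM=\cN_q(W)=\sfA''.
\]
For a reduced expression $w=s_1\cdots s_n$ the operator $T_w=T_{s_1}\cdots T_{s_n}$ depends only on $w$, and $T_w\delta_e=\delta_w$. The vector $\delta_e$ defines a faithful normal trace $\tau$ and identifies $\ell_2(W)$ with $L_2(\cM)$. Under this identification $T_t^r$ is right multiplication by $T_t$; see \cite[Chapter 19]{Davis}.

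For $K\subseteq S$ the $T_s$, $s\in K$, generate a copy $\cM_K$ of $\cN_q(W_K)$. We write $E_K$ for the trace preserving expectation onto $\cM_K$ and $e_K$ for the projection onto $\ell_2(W_K)$. If $L\subseteq K^\perp$, then $\cM_{K\cup L}=\cM_K\vnotimes\cM_L$. We quote the following.
\begin{enumerate}
\item[(H1)] If $I$ is indefinite, then $\cM_I$ is non-amenable for every $q$ \cite[Theorem 6.2]{CKL}.
\item[(H2)] If $W$ is a product of finite and affine groups, then the span of the $T_w$ is a finitely generated module over its center \cite[Section 3]{Lusztig}. So $\sfA$ is subhomogeneous, hence nuclear.
\item[(H3)] If $W$ is affine, then $\cM$ has a non-zero diffuse direct summand, given by the unitary principal series in the Plancherel formula \cite{Opdam}.
\end{enumerate}

Let $C(\overline W)\subseteq\ell_\infty(W)$ be the unital C$^\ast$-algebra generated by all $P_\alpha$. The action of $W$ on its spectrum $\overline W$ is amenable \cite{Lecureux}, \cite{Klisse}. By \eqref{Eqn=Hecke} the algebra $\sfA$ lies in a quotient of the nuclear algebra $C(\overline W)\rtimes W$, so it is exact. Finally, set
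\[
\sfE=C^\ast(\ell_\infty(W),\lambda(W),\rho(W)),\qquad \sfE^r=C^\ast(\ell_\infty(W),\rho(W)).
\]
The algebra $\sfE$ contains $\sfA$, $\sfA^r$ and the compact operators. The uniform Roe algebra $\sfE^r$ is nuclear because $W$ is exact \cite[Section 5.1]{BO}.

\subsection{General von Neumann algebra theory}
We use `amenable' and `injective' interchangeably. Since $\sfA$ is exact, the next definition is an instance of condition AO$^+$ from \cite{Isono}.

\begin{dfn}\label{Dfn=AO}
We say that $\cM$ has {\bf AO$^+$} if there is a unital completely positive (ucp) map $\theta:\sfA\minotimes\sfA^r\to B(\ell_2(W))$ such that $\theta(a\otimes b)-ab$ is compact for all $a\in\sfA$ and $b\in\sfA^r$.
\end{dfn}

Let $\cQ\subseteq p\cM p$ and $\cP\subseteq\cM$ be von Neumann subalgebras. Following Popa \cite{Popa}, we write $\cQ\prec_\cM\cP$ if there are projections $a\in\cQ$ and $b\in\cP$, a normal unital $\ast$-homomorphism $\vartheta:a\cQ a\to b\cP b$, and a non-zero partial isometry $v\in b\cM a$ with $\vartheta(x)v=vx$ for $x\in a\cQ a$. This fails for every member $\cP$ of a finite family if and only if there are unitaries $u_n\in\cQ$ such that
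\begin{equation}\label{Eqn=Popa}
\Vert E_\cP(xu_ny)\Vert_2\to0\qquad\text{for all }x,y\in\cM\text{ and all }\cP\text{ in the family};
\end{equation}
see \cite[Appendix F]{BO} and \cite[Section 3]{Vaes}. If $\cQ$ is diffuse, then $\cQ\not\prec_\cM\mathbb{C}$.

\section{Gradient forms and walls}\label{Sect=Gradient}

For $\alpha,\beta\in\Phi$ let $\Pi_{\alpha,\beta}$ be the indicator function of $\{w\mid w\beta=\alpha\}$. For fixed $\alpha$ these projections are mutually orthogonal. We have
\begin{equation}\label{Eqn=Covariance}
\lambda_g\Pi_{\alpha,\beta}\lambda_g^\ast=\Pi_{g\alpha,\beta},\qquad
\rho_g\Pi_{\alpha,\beta}\rho_g^\ast=\Pi_{\alpha,g\beta},\qquad
\lambda_{r_\alpha}\Pi_{\alpha,\beta}=\rho_{r_\beta}\Pi_{\alpha,\beta}.
\end{equation}
The last identity holds because $w\beta=\alpha$ implies $r_\alpha w=wr_\beta$. For $t\in S$ define the {\bf wall projection}
\[
\Pi_\alpha^t=\Pi_{\alpha,\alpha_t}+\Pi_{\alpha,-\alpha_t}.
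\]
It is the indicator function of $\{w\mid r_\alpha w=wt\}$. For $\alpha\in\Phi^+$ we extend \eqref{Eqn=Hecke} by setting
\[
T_\alpha=\lambda_{r_\alpha}+c_\alpha P_\alpha .
\]
If $\alpha$ is not simple, then $T_\alpha$ need not belong to $\cM$. We say that an operator $X$ is supported on a projection $P$ if $X=XP$.

\begin{lem}\label{Lem=Commutators}
Let $t\in S$, $g\in W$, $\beta\in\Phi$ and $\alpha\in\Phi^+$.
\begin{enumerate}
\item $[P_\beta,T_t^r]=[P_\beta,\rho_t]$ is supported on $\Pi_\beta^t$.
\item $[\lambda_g,T_t^r]$ is supported on $\sum_{\gamma\in N(g)}\Pi_\gamma^t$.
\item $T_\alpha$ and $T_t^r$ commute with $\Pi_\alpha^t$ and agree on its range. The commutator $[T_\alpha,T_t^r]$ is supported on $\sum_{\gamma\in N(r_\alpha)\setminus\{\alpha\}}\Pi_\gamma^t$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The projections $P_\beta$ and $P_t^r$ commute. We have $[P_\beta,\rho_t]\delta_w\neq0$ only if $w^{-1}\beta$ and $tw^{-1}\beta$ have different signs. This means that $w^{-1}\beta=\pm\alpha_t$.

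(2) We have $[\lambda_g,T_t^r]=c_t[\lambda_g,P_t^r]$. This is non-zero on $\delta_w$ only if $w\alpha_t$ and $gw\alpha_t$ have different signs. This means that $w\alpha_t\in\pm N(g)$.

(3) The set $\{w\mid r_\alpha w=wt\}$ is invariant under $w\mapsto r_\alpha w$ and $w\mapsto wt$, and these two maps agree on it. On this set $w^{-1}\alpha<0$ if and only if $w\alpha_t=-\alpha$, if and only if $w\alpha_t<0$. So $P_\alpha$ and $P_t^r$ agree on it too. If the set is non-empty, then $c_\alpha=c_t$. This proves the first claim, and gives $[T_\alpha,T_t^r]\Pi_\alpha^t=0$. The second claim now follows from (1) and (2).
\end{proof}

Let $\Delta\delta_w=|w|\delta_w$. We use $\Delta$ only as an operator on finitely supported vectors, and we do not need it to generate a Markov semi-group. The gradient map \eqref{Eqn=Psi} for $a=T_s$ and $b=T_t$ is
\[
\Psi^{s,t}=[T_t^r,[\Delta,T_s]].
\]

\begin{prop}\label{Prop=Gradient}
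$\Psi^{s,t}$ is bounded and self-adjoint, and $(\Psi^{s,t})^2=(4+c_s^2)\,\Pi_{\alpha_s}^t$.
\end{prop}
\begin{proof}
Both $[\Delta,T_s]$ and $[P_{\alpha_s},\lambda_s]$ send $\delta_w$ to $(|sw|-|w|)\delta_{sw}$, so they are equal. By Lemma \ref{Lem=Commutators} the operator $T_t^r$ commutes with $P_{\alpha_s}$ and $\lambda_s$ on the kernel of $\Pi_{\alpha_s}^t$, which is invariant under all three. So $\Psi^{s,t}$ vanishes there. The range of $\Pi_{\alpha_s}^t$ is an orthogonal sum of planes with bases $\delta_w,\delta_{sw}$, where $sw=wt$ and $|sw|>|w|$. On such a plane
\[
T_t^r=\begin{pmatrix}0&1\\1&c_s\end{pmatrix},\qquad
[\Delta,T_s]=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\Psi^{s,t}=\begin{pmatrix}2&c_s\\c_s&-2\end{pmatrix}.\qedhere
\]
\end{proof}

So $\Psi^{s,t}$ is compact only if its wall is finite. The wall projections are the left translates of the supports of the gradient maps. By Lemma \ref{Lem=Commutators} they are the only obstruction to commuting with the right action.

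\section{Flat root subsystems}\label{Sect=Flat}

\begin{dfn}
A root subsystem $\Theta$ is {\bf flat} if $|(\alpha|\beta)|\leq1$ for all $\alpha,\beta\in\Theta$. We write $\sfA_\Theta\subseteq\sfE$ for the unital C$^\ast$-algebra generated by the $T_\alpha$ with $\alpha\in\Sigma_\Theta$.
\end{dfn}

\begin{lem}\label{Lem=Flat}
If $\Theta$ is flat, then $\Sigma_\Theta$ is finite and $\sfA_\Theta$ is nuclear. In particular there are only countably many flat root subsystems.
\end{lem}
\begin{proof}
Take a finite subset $\Sigma'\subseteq\Sigma_\Theta$ with connected diagram, and let $W'$ be the Coxeter group that it generates. By (R1) and flatness, the Gram matrix of $\Sigma'$ is the cosine matrix of $W'$. So there is an equivariant, form preserving map from the geometric representation of $W'$ to $V$, and it sends roots into $\Theta$. Hence any two roots of $W'$ have product of modulus at most $1$.

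Suppose that the Gram matrix has least eigenvalue $\mu<0$, and let $v=(v_i)_i$ be a strictly positive eigenvector. For every positive root $\gamma$ of $W'$ we get
\[
-\hgt(v)\leq(v|\gamma)\leq\mu\,(\min_iv_i)\hgt(\gamma),
\]
where heights are computed for $W'$. This contradicts (C2), since $W'$ is infinite. So $W'$ is finite or affine.

By the classification of these diagrams, no vertex in the diagram of $\Sigma_\Theta$ has more than four neighbours. If $\Sigma_\Theta$ were infinite, it would therefore contain infinitely many mutually orthogonal roots. This is impossible because $V$ is finite dimensional. So $\Sigma_\Theta$ is finite, and $W_\Theta$ is a product of finite and affine groups.

By (R3) we have $\ell_2(W)=\bigoplus_{x\in X_\Theta}\ell_2(W_\Theta x)$. For $y\in W_\Theta$, $x\in X_\Theta$ and $\alpha\in\Sigma_\Theta$, the roots $(yx)^{-1}\alpha$ and $y^{-1}\alpha$ have the same sign. By (R2) the $T_\alpha$ thus act on every summand as the left Hecke operators of $W_\Theta$, with parameters inherited from $W$. Now apply (H2).
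\end{proof}

The next lemma controls subsystems that are not flat. Its proof is the usual reduction of a vector to the fundamental domain of the imaginary cone, compare \cite{DyerCone}.

\begin{lem}\label{Lem=Stabilizer}
Let $\alpha,\beta\in\Phi$ satisfy $|(\alpha|\beta)|>1$. There is an indefinite $I\subseteq S$ such that the group $\{w\mid w\alpha=\alpha,\ w\beta=\beta\}$ is covered by finitely many sets of the form $gW_{I^\perp}h$ with $g,h\in W$.
\end{lem}
\begin{proof}
We may change the signs of $\alpha$ and $\beta$, and we may translate the pair by $W$. So assume that $(\alpha|\beta)<-1$ and that $\alpha$ is simple. If $\beta<0$, we replace the pair by $(-r_\alpha\alpha,-r_\alpha\beta)$. Now both roots are positive. By (C2) we may assume that $v=\alpha+\beta$ has the least height among all translates of the pair that consist of positive roots.

We have $(v|\alpha)=(v|\beta)<0$, and so $(v|v)<0$. Suppose that $(v|\alpha_s)>0$ for some $s$. Then $\alpha_s\notin\{\alpha,\beta\}$, so $s\alpha$ and $s\beta$ are positive, while $\hgt(sv)<\hgt(v)$. This is impossible. By (C1) the stabilizer of $v$ therefore lies in $W_K$, where $K=\{s\mid(v|\alpha_s)=0\}$.

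For $L\subseteq S$ let $v_L$ be the part of $v$ in the span of the $\alpha_s$, $s\in L$. As $(v|v)<0$, some connected component $I$ of the support of $v$ has $(v_I|v_I)<0$. This $I$ is indefinite.

We claim that $K\setminus I\subseteq I^\perp$. This is clear for those $s\in K\setminus I$ that lie in the support of $v$. For the others, $(v|\alpha_s)=0$ is a sum of non-positive terms, so $\alpha_s$ is orthogonal to the whole support.

Next let $L$ be a connected component of $K\cap I$. We have $L\neq I$, since otherwise $(v_I|v_I)=0$. For $s\in L$,
\[
(v_L|\alpha_s)=-(v_{I\setminus L}|\alpha_s)\geq0 .
\]
The inequality is strict for some $s$ because $I$ is connected. Let $\mu$ be the least eigenvalue of the Gram matrix of $L$, with strictly positive eigenvector $u$. Then $0<(v_L|u)=\mu\sum_{s\in L}v_su_s$. So $\mu>0$ and $W_L$ is finite.

Thus $W_K\subseteq W_{K\cap I}W_{I^\perp}$ with $W_{K\cap I}$ finite, which proves the lemma.
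\end{proof}

\section{Coarse properties of the bimodule at infinity}\label{Sect=Coarse}

For a family $\cF$ of subsets of $S$, let $\fI_\cF$ be the closed ideal of $\sfE$ generated by the $e_K$, $K\in\cF$. It contains the indicator functions of all sets $gW_Kh$ with $K\in\cF$. For $\cF=\{\emptyset\}$ it is the ideal of compact operators. We put
\[
\fI=\fI_{\cF_0},\qquad\text{where}\quad\cF_0=\{\emptyset\}\cup\{I^\perp\mid I\subseteq S\text{ indefinite}\}.
\]

\vspace{0.3cm}

\noindent{\it Convention for this section:} We fix a unital representation of $\sfE$ on a Hilbert space $\cK$ that vanishes on $\fI$. Elements of $\sfE$ and their images get the same symbol. Infinite sums and bicommutants are taken in $B(\cK)$.

\subsection{Decomposition along the support of the gradient}
For $\alpha\in\Phi$ define the projection
\[
z_\alpha=\sum_{\beta\in\Phi}\Pi_{\alpha,\beta}\in\ell_\infty(W)''.
\]
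On $\ell_2(W)$ this sum would be $1$, but in general it is smaller on $\cK$. By \eqref{Eqn=Covariance}, $z_\alpha$ commutes with $\sfE^r$ and $\lambda_gz_\alpha\lambda_g^\ast=z_{g\alpha}$. It dominates $\Pi_\alpha^t$ for every $t$. For a root subsystem $\Theta$ set
\[
z_\Theta=\bigwedge_{\alpha\in\Theta}z_\alpha\wedge\bigwedge_{\alpha\notin\Theta}(1-z_\alpha),\qquad\cK_\Theta=z_\Theta\cK .
\]
Then $z_\Theta$ commutes with $\sfE^r$, and $\lambda_gz_\Theta\lambda_g^\ast=z_{g\Theta}$. In particular $z_\Theta$ commutes with $\sfA_\Theta$ and with $\lambda(G_\Theta)$.

\begin{lem}\label{Lem=Partition}
We have $\sum_{\Theta\ {\rm flat}}z_\Theta=1$.
\end{lem}
\begin{proof}
If $w\alpha'=\alpha$ and $w\beta'=\beta$, then $w(r_{\alpha'}\beta')=r_\alpha\beta$. Hence $z_\alpha z_\beta\leq z_{r_\alpha\beta}$. The set of such $w$ is either empty or a coset of the common stabilizer of $\alpha$ and $\beta$. So if $|(\alpha|\beta)|>1$, then $\Pi_{\alpha,\alpha'}\Pi_{\beta,\beta'}\in\fI$ by Lemma \ref{Lem=Stabilizer}, and therefore $z_\alpha z_\beta=0$.

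The commuting projections $z_\alpha$ have a joint spectral measure on the space $\{0,1\}^\Phi$ of subsets of $\Phi$. The countably many relations above say that it is concentrated on the flat root subsystems. These form a countable set by Lemma \ref{Lem=Flat}.
\end{proof}

On each $\cK_\Theta$ a large part of the gradient vanishes.

\begin{lem}\label{Lem=Commute}
The following operators commute with $\sfA^r$:
\begin{enumerate}
\item $P_\beta z_\Theta$ for $\beta\notin\Theta$;
\item $\lambda_gz_\Theta$ for $g\in W$ with $N(g)\cap\Theta=\emptyset$;
\item $T_\alpha z_\Theta$ for $\alpha\in\Sigma_\Theta$.
\end{enumerate}
The operators in (1) even commute with $\sfE^r$.
\end{lem}
\begin{proof}
For $X\in\sfE$ we have $[Xz_\Theta,T_t^r]=[X,T_t^r]z_\Theta$. Further $\Pi_\gamma^tz_\Theta=0$ for $\gamma\notin\Theta$. Now apply the three parts of Lemma \ref{Lem=Commutators}. In (3) we use that $N(r_\alpha)\cap\Theta=\{\alpha\}$. In (1) we obtain $[P_\beta z_\Theta,\rho_t]=0$, which gives the last claim.
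\end{proof}

\subsection{Amenability of the summands}
Fix a flat $\Theta$. Let $\sfZ_\Theta$ be the abelian C$^\ast$-algebra generated by $z_\Theta$ and the $P_\beta z_\Theta$ with $\beta\notin\Theta$. It is normalized by $\lambda(G_\Theta)$.

\begin{lem}\label{Lem=Boundary}
The algebra $\sfZ_\Theta$ commutes with $\lambda(W_\Theta)$ and with $\sfA_\Theta$. There is a surjective $G_\Theta$-equivariant $\ast$-homomorphism $\sigma:C(\overline W)\to\sfZ_\Theta$.
\end{lem}
\begin{proof}
Let $f\in\sfZ_\Theta$ and $\alpha\in\Theta$. By Lemma \ref{Lem=Commute}, $f$ commutes with $\sfE^r$. So \eqref{Eqn=Covariance} gives
\[
\lambda_{r_\alpha}f\,\Pi_{\alpha,\beta}=\rho_{r_\beta}\Pi_{\alpha,\beta}f=f\rho_{r_\beta}\Pi_{\alpha,\beta}=f\lambda_{r_\alpha}\Pi_{\alpha,\beta}.
\]
We sum over $\beta$ and multiply on the right by $z_\Theta\leq z_\alpha$. This gives $\lambda_{r_\alpha}f=f\lambda_{r_\alpha}$. Since $f$ also commutes with $P_\alpha$, the first claim follows.

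Let $\chi\in\ell_\infty(W)$ be the indicator function of $X_\Theta$. It is $G_\Theta$-invariant. We show that
\begin{equation}\label{Eqn=Chambers}
\sum_{y\in W_\Theta}\lambda_y\chi\lambda_y^\ast\, z_\Theta=z_\Theta .
\end{equation}
The terms are orthogonal by (R3). Given a map $\phi:\Sigma_\Theta\to\Phi$, consider the set of $w\in W$ with $w^{-1}\alpha=\phi(\alpha)$ for all $\alpha\in\Sigma_\Theta$. On this set the restriction of $w^{-1}$ to $\Theta$ is constant, so the set lies in a single $yX_\Theta$. As $\Sigma_\Theta$ is finite, its indicator function is the finite product $\prod_\alpha\Pi_{\alpha,\phi(\alpha)}$. The sum of these products over all $\phi$ is $\prod_{\alpha\in\Sigma_\Theta}z_\alpha\geq z_\Theta$. This proves \eqref{Eqn=Chambers}.

By \eqref{Eqn=Chambers} and the first claim, the $\ast$-homomorphism $f\mapsto f\chi$ is injective on $\sfZ_\Theta$. For $\beta\in\Theta$ the product $P_\beta\chi$ is $0$ or $\chi$. Hence $\sfZ_\Theta\chi=C(\overline W)z_\Theta\chi$. The formula $\sigma(f)\chi=fz_\Theta\chi$ therefore defines a surjective $\ast$-homomorphism. It is equivariant because $\chi$ and $z_\Theta$ are $G_\Theta$-invariant.
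\end{proof}

\begin{lem}\label{Lem=Injective}
Let $\sfD$ be either $\sfA_\Theta$ or $\sfE^r$. The von Neumann algebra on $\cK_\Theta$ generated by $\sfD$, $\sfZ_\Theta$ and $\lambda(G_\Theta)$ is injective.
\end{lem}
\begin{proof}
In both cases $\sfD$ is nuclear and is normalized by $\lambda(G_\Theta)$. It commutes with $\sfZ_\Theta$ by Lemmas \ref{Lem=Commute} and \ref{Lem=Boundary}. Using $\sigma$ we obtain a representation on $\cK_\Theta$ of the full crossed product
\[
(\sfD\minotimes C(\overline W))\rtimes G_\Theta,
\]
and its image generates the algebra in question. The subgroup $G_\Theta$ of $W$ acts amenably on $\overline W$. So the crossed product is nuclear \cite[Theorem 4.3.4]{BO}.
\end{proof}

\subsection{The key result}
We use the standard fact that a von Neumann algebra is injective if its unit is a sum of projections with injective corners.

\begin{prop}\label{Prop=Intermediate}
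There is an injective von Neumann algebra $\cR\subseteq B(\cK)$ that contains $\sfA$ and commutes with $\sfA^r$. The algebra $\sfE''$ is injective as well.
\end{prop}
\begin{proof}
Let $\cR$ be generated by all operators listed in Lemma \ref{Lem=Commute}, where $\Theta$ runs over the flat subsystems. Then $\cR$ commutes with $\sfA^r$. It contains every $z_\Theta$, as we see by taking $g=e$.

\vspace{0.3cm}

\noindent{\bf Step 1. $\cR$ contains $\sfA$.} Let $s\in S$ and recall that $N(s)=\{\alpha_s\}$. If $\alpha_s\in\Theta$, then $\alpha_s\in\Sigma_\Theta$ and $T_sz_\Theta$ is a generator of type (3). If $\alpha_s\notin\Theta$, then
\[
T_sz_\Theta=\lambda_sz_\Theta+c_sP_{\alpha_s}z_\Theta
\]
is a combination of generators of types (2) and (1). So $T_s\in\cR$ by Lemma \ref{Lem=Partition}.

\vspace{0.3cm}

\noindent{\bf Step 2. $\cR$ is injective.} A generator $\lambda_gz_\Theta$ of type (2) is a partial isometry from $\cK_\Theta$ onto $\cK_{g\Theta}$ with $g\Theta^+=(g\Theta)^+$. Adjoints and non-zero products of such generators are again of type (2). The operator $\lambda_gz_\Theta$ conjugates $\sfZ_\Theta$ onto $\sfZ_{g\Theta}$, and $\sfA_\Theta z_\Theta$ onto $\sfA_{g\Theta}z_{g\Theta}$. So every non-zero word in the generators and their adjoints can be written as $\lambda_gz_\Theta x$, with $\lambda_gz_\Theta$ of type (2) and $x\in C^\ast(\sfA_\Theta z_\Theta,\sfZ_\Theta)$. Its compression by $z_\Theta$ vanishes unless $g\in G_\Theta$. Hence $z_\Theta\cR z_\Theta$ is the algebra of Lemma \ref{Lem=Injective} for $\sfD=\sfA_\Theta$. By Lemma \ref{Lem=Partition}, $\cR$ is injective.

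\vspace{0.3cm}

\noindent{\bf Step 3. $\sfE''$ is injective.} The span of $\lambda(W)\sfE^r$ is dense in $\sfE$. So $z_\Theta\sfE''z_\Theta$ is generated by $\sfE^rz_\Theta$ and the $\lambda_gz_\Theta$ with $g\Theta=\Theta$, that is, with $g\in G_\Theta W_\Theta$. For $\alpha\in\Theta$, \eqref{Eqn=Covariance} gives
\[
\lambda_{r_\alpha}z_\Theta=\sum_{\beta\in\Phi}\rho_{r_\beta}\Pi_{\alpha,\beta}z_\Theta .
\]
This lies in the weak closure of $\sfE^rz_\Theta$, which also contains $\sfZ_\Theta$. Hence $z_\Theta\sfE''z_\Theta$ is the algebra of Lemma \ref{Lem=Injective} for $\sfD=\sfE^r$, and we conclude as in Step 2.
\end{proof}

\begin{thm}\label{Thm=Key}
For every $(W,S)$ and $q$, the map $a\otimes b\mapsto ab+\fI$ extends to a $\ast$-homomorphism
\[
\nu:\sfA\minotimes\sfA^r\to\sfE/\fI .
\]
Moreover, $\nu$ lifts to a ucp map with values in $\sfE$.
\end{thm}
\begin{proof}
We may assume that $\sfE\neq\fI$. Take for $\cK$ the universal representation of $\sfE/\fI$. The injective algebra $\cR$ of Proposition \ref{Prop=Intermediate} is semidiscrete. So multiplication $\cR\odot\cR'\to B(\cK)$ is continuous for the minimal norm. As $\sfA\subseteq\cR$ and $\sfA^r\subseteq\cR'$, we obtain $\nu$.

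By the same proposition $(\sfE/\fI)^{\ast\ast}$ is injective, so $\sfE/\fI$ is nuclear. Then $\nu$ is a nuclear map with separable domain. It lifts by the Choi--Effros theorem \cite[Appendix C]{BO}.
\end{proof}

\section{Solidity}\label{Sect=Solid}

\subsection{The classification}

\begin{proof}[Proof of Theorem A]
(3)$\Rightarrow$(1). Under (3) all $e_K$ with $K\in\cF_0$ have finite rank. So $\fI$ is the ideal of compact operators, and Theorem \ref{Thm=Key} gives AO$^+$.

(1)$\Rightarrow$(2). Apply Proposition \ref{Prop=Ozawa} with $\cF=\{\emptyset\}$.

(2)$\Rightarrow$(3). Suppose that $I$ is indefinite and that $W_{I^\perp}$ is infinite. Then $I^\perp$ has a component $K$ that is affine or indefinite. The algebra $\cM_K$ has a non-zero diffuse summand $\cM_Kp$. In the affine case this is (H3). In the indefinite case it follows from (H1), because atomic algebras are amenable. The relative commutant of $\cM_Kp$ in $p\cM p$ contains $\cM_Ip\simeq\cM_I$, which is non-amenable by (H1). So $\cM$ is not solid.

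(3)$\Leftrightarrow$(4). If (3) fails for $I$, then $W_I\times W_{I^\perp}$ contains $\mathbb{F}_2\times\mathbb{Z}$. If (3) holds, then the group von Neumann algebra $\cN_1(W)$ is solid by what we have proved. This excludes a subgroup $\mathbb{Z}\times\mathbb{F}_2$.
\end{proof}

\begin{rmk}\label{Rmk=Strong}
By \cite{Isono}, a II$_1$ factor with separable predual that has AO$^+$ and the weak-$\ast$ completely bounded approximation property is strongly solid. So if $\cM$ is a II$_1$ factor and $W$ does not contain $\mathbb{Z}\times\mathbb{F}_2$, then Theorem A reduces strong solidity to this approximation property. We do not study that property here.
\end{rmk}

\subsection{Commuting subalgebras for arbitrary $W$}
We first control relative commutants by the mixing argument of Popa \cite{Popa}.

\begin{lem}\label{Lem=Mixing}
Let $K\subseteq S$ be such that all irreducible components of $W_K$ are infinite. Let $\cP\subseteq b\cM_Kb$ be a von Neumann subalgebra with $\cP\not\prec_{\cM_K}\cM_L$ for all $L\subsetneq K$. Then $\cP'\cap b\cM b\subseteq\cM_{K\cup K^\perp}$.
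\end{lem}
\begin{proof}
Choose unitaries $u_n\in\cP$ with $\Vert E_L(xu_ny)\Vert_2\to0$ for all $x,y\in\cM_K$ and $L\subsetneq K$. As an $\cM_K$-$\cM_K$-bimodule, $\ell_2(W)$ is the direct sum of the spaces $\ell_2(W_KdW_K)$, with $d$ shortest in its double coset.

Fix such a $d$ that does not normalize $W_K$. Then $L=K\cap dKd^{-1}\neq K$. By (C3) the vector $\delta_d$ generates the bimodule $\ell_2(W_KdW_K)$. For $w,w'\in W_K$ we have $T_w\delta_d=\delta_{wd}$ and $\delta_dT_{w'}=\delta_{dw'}$, and $wd=dw'$ forces $w\in W_L$. Therefore
\[
|\langle x\delta_d,\delta_dy\rangle|\leq\Vert E_L(x)\Vert_2\Vert y\Vert_2,\qquad x,y\in\cM_K .
\]
For $x_1,x_2,y_1,y_2\in\cM_K$ this gives
\[
|\langle u_nx_1\delta_dy_1u_n^\ast,\,x_2\delta_dy_2\rangle|\leq\Vert E_L(x_2^\ast u_nx_1)\Vert_2\Vert y_1\Vert\Vert y_2\Vert\to0 .
\]
By density, $u_n\xi u_n^\ast\to0$ weakly for every $\xi\in\ell_2(W_KdW_K)$.

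An element of $\cP'\cap b\cM b$ is fixed under conjugation by $u_n$. So it has no component in $\ell_2(W_KdW_K)$. It is thus supported on the normalizer of $W_K$, which is $W_{K\cup K^\perp}$ by (C4).
\end{proof}

\begin{thm}\label{Thm=Commuting}
Let $(W,S)$ and $q$ be arbitrary. Let $\cQ\subseteq p\cM p$ be a diffuse von Neumann subalgebra such that $\cQ'\cap p\cM p$ is non-amenable. Then there are $K\subseteq S$ and a non-zero partial isometry $v\in\cM p$ such that:
\begin{enumerate}
\item $W_K$ is infinite and $W_{K^\perp}$ is non-amenable;
\item $\cQ\prec_\cM\cM_K$;
\item $v\,\big(\cQ\vee(\cQ'\cap p\cM p)\big)\,v^\ast\subseteq\cM_K\vnotimes\cM_{K^\perp}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{Thm=Key} and Proposition \ref{Prop=Ozawa}, we have $\cQ\prec_\cM\cM_L$ for some $L\in\cF_0$. As $\cQ$ is diffuse, $L=I^\perp$ with $I$ indefinite. Choose a minimal $K\subseteq I^\perp$ with $\cQ\prec_\cM\cM_K$. Then $K\neq\emptyset$ and $I\subseteq K^\perp$.

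Write $K=K_1\cup K_2$, where $K_2$ collects the components that generate finite groups. Then $E_K(x)=\sum_{w\in W_{K_2}}T_wE_{K_1}(T_w^\ast x)$ is a finite sum. So \eqref{Eqn=Popa} shows that $\cQ\prec_\cM\cM_{K_1}$, and minimality gives $K=K_1$. We have proved (1) and (2).

Take $\vartheta:a\cQ a\to b\cM_Kb$ and $v\in b\cM a$ as in the definition of $\prec_\cM$. The element $E_K(vv^\ast)$ commutes with the image of $\vartheta$. After cutting down $\vartheta$, we may assume that $b$ is the support of $E_K(vv^\ast)$. Put $\cP=\vartheta(a\cQ a)$.

As in \cite[Remark 3.8]{Vaes}, we have $\cP\not\prec_{\cM_K}\cM_L$ for all $L\subsetneq K$. Indeed, suppose that $v_1\in\cM_Kb$ is a non-zero partial isometry that intertwines a corner of $\cP$ into $\cM_L$. Then
\[
E_K(v_1vv^\ast v_1^\ast)=v_1E_K(vv^\ast)v_1^\ast\neq0 .
\]
So $v_1v\neq0$, and its polar part intertwines a corner of $\cQ$ into $\cM_L$. This contradicts minimality.

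For $y\in\cQ'\cap p\cM p$ the element $vyv^\ast$ commutes with $\cP$. It lies in $\cM_{K\cup K^\perp}$ by Lemma \ref{Lem=Mixing}. For $x\in\cQ$ we then get $vxyv^\ast=\vartheta(axa)\,vyv^\ast\in\cM_{K\cup K^\perp}$. The products $xy$ span a weakly dense subspace of $\cQ\vee(\cQ'\cap p\cM p)$, and (3) follows.
\end{proof}

\section{Related results: primeness and unique factorization}\label{Sect=Prime}

\begin{lem}\label{Lem=NoCorner}
Let $L\subseteq S$ and let $v\in\cM$ be a non-zero partial isometry with $v\cM v^\ast\subseteq\cM_L$. Then $L=S$.
\end{lem}
\begin{proof}
The projection $f=vv^\ast$ lies in $\cM_L$, and $f\cM f\subseteq\cM_L$. Suppose that $s\in S\setminus L$. Then $fT_sf=E_L(fT_sf)=fE_L(T_s)f=0$.

Write $f\delta_e=\sum_{w\in W_L}f_w\delta_w$. Then $T_sf\delta_e=\sum_wf_w\delta_{sw}$ and $fT_s\delta_e=\sum_wf_w\delta_{ws}$. Let $L_0$ be the set of elements of $L$ that commute with $s$. By (C3) with $d=s$, for $w,w'\in W_L$ we have $sw=w's$ if and only if $w=w'\in W_{L_0}$. So
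\[
\Vert fT_sf\Vert_2^2=\langle T_sf\delta_e,fT_s\delta_e\rangle=\sum_{w\in W_{L_0}}|f_w|^2\geq\tau(f)^2>0,
\]
which is a contradiction.
\end{proof}

\begin{thm}\label{Thm=Prime}
Let $W$ be irreducible and neither finite nor affine. Let $z\in\cM$ be the central projection for which $\cM(1-z)$ is the largest amenable direct summand. Then $z\neq0$, and $\cM z$ is a direct sum of prime II$_1$ factors.
\end{thm}
\begin{proof}
We have $z\neq0$ by (H1). Let $p\leq z$ be a non-zero central projection. We claim that there is no diffuse $\cQ\subseteq\cM p$ such that $\cQ'\cap\cM p$ is non-amenable and generates $\cM p$ together with $\cQ$. For such a $\cQ$, Theorem \ref{Thm=Commuting} gives $v\cM v^\ast\subseteq\cM_{K\cup K^\perp}$, with $K$ and $K^\perp$ both non-empty. Then $S=K\cup K^\perp$ by Lemma \ref{Lem=NoCorner}, and this contradicts irreducibility.

Taking for $\cQ$ the center of $\cM p$, we see that this center is never diffuse. So the center of $\cM z$ is atomic, and $\cM z$ is a direct sum of non-amenable II$_1$ factors. If one of them is a tensor product of two II$_1$ factors, then at least one tensor factor is non-amenable. Taking the other one for $\cQ$ contradicts the claim.
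\end{proof}

Together with Theorem \ref{Thm=Prime}, the next result proves Theorem B. The deduction follows Ozawa--Popa \cite{OzawaPopa}. Superscripts denote amplifications.

\begin{thm}\label{Thm=UPF}
For $1\leq i\leq n$ let $\cN_i$ be a non-amenable factor that is a direct summand of the Hecke von Neumann algebra of an irreducible Coxeter system $(W_i,S_i)$. For $X\subseteq\{1,\dots,n\}$ put $\cN_X=\overline{\bigotimes}_{i\in X}\cN_i$. Suppose that
\[
\cN:=\cN_1\vnotimes\cdots\vnotimes\cN_n=\cQ_1\vnotimes\cQ_2
\]
with $\cQ_1$ and $\cQ_2$ of type II$_1$. Then there are a partition $\{1,\dots,n\}=X\sqcup Y$ and $t>0$ such that, up to unitary conjugacy, $\cQ_1=\cN_X^t$ and $\cQ_2=\cN_Y^{1/t}$.
\end{thm}
\begin{proof}
We use induction on $n$. For $n=1$ no such decomposition exists, by Theorem \ref{Thm=Prime}. In general $\cN=\cM p$, where $\cM$ is the Hecke von Neumann algebra of $W_1\times\cdots\times W_n$ and $p$ is a central projection. By symmetry we may assume that $\cQ_2$ is non-amenable.

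Apply Theorem \ref{Thm=Commuting} to $\cQ_1$. By Lemma \ref{Lem=NoCorner} the resulting set $K$ satisfies $K\cup K^\perp=S$. Hence $K=\bigcup_{i\in X}S_i$ for a non-empty proper subset $X$; let $Y$ be its complement. On $\cN$ the map $E_K$ is a scalar multiple of the expectation onto $\cN_X$, once we identify $\cN_X$ with the corresponding summand of $\cM_K$. So $\cQ_1\prec_\cN\cN_X$ by \eqref{Eqn=Popa}.

The relative commutant of $\cQ_1$ in $\cN$ is a factor. In this situation \cite[Proposition 12]{OzawaPopa} provides a decomposition $\cN=\cN_X^t\vnotimes\cN_Y^{1/t}$ such that $\cQ_1\subseteq\cN_X^t$ after a unitary conjugation. Put $\cQ_3=\cQ_1'\cap\cN_X^t$. Since $\cQ_1$ is a tensor factor of $\cN$, we have
\[
\cN_X^t=\cQ_1\vnotimes\cQ_3,\qquad\cQ_2=\cQ_3\vnotimes\cN_Y^{1/t}.
\]
If the factor $\cQ_3$ is finite dimensional, we absorb it by changing $t$. Otherwise we apply the induction hypothesis to $\cN_X=\cQ_1^{1/t}\vnotimes\cQ_3$.
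\end{proof}

\appendix

\section{From minimal continuity to amenable commutants}\label{Sect=Appendix}

The following is Ozawa's argument; see \cite{OzawaSolid} and \cite[Theorem 15.1.5]{BO} for groups. We include it because $T_s$ is not a translation, which affects the first step.

\begin{prop}\label{Prop=Ozawa}
Let $\cF$ be a non-empty family of subsets of $S$. Suppose that multiplication $\sfA\odot\sfA^r\to\sfE/\fI_\cF$ is continuous for the minimal norm. Let $\cQ\subseteq p\cM p$ be a von Neumann subalgebra with $\cQ\not\prec_\cM\cM_K$ for all $K\in\cF$. Then $\cQ'\cap p\cM p$ is amenable.
\end{prop}
\begin{proof}
Take unitaries $u_n\in\cQ$ as in \eqref{Eqn=Popa}, and view them as vectors in $\ell_2(W)$. Let $\mathfrak{L}$ be the set of $X\in\sfE$ with $\Vert X(xu_ny)\Vert_2\to0$ for all $x,y\in\cM$. It is a closed left ideal that contains $e_K$ for $K\in\cF$. It is stable under right multiplication by the $T_s$ and the $T_s^r$. If $1_F\in\mathfrak{L}$ for a subset $F\subseteq W$, then \eqref{Eqn=Hecke} gives
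\[
1_{sF}=\lambda_s1_F\lambda_s=\lambda_s1_FT_s-c_s\lambda_sP_{\alpha_s}1_F\in\mathfrak{L}.
\]
In the same way $1_{Fs}\in\mathfrak{L}$. So $\mathfrak{L}$ contains the indicator functions of all sets $gW_Kh$ with $K\in\cF$. These generate $\fI_\cF$ as a closed left ideal, whence $\fI_\cF\subseteq\mathfrak{L}$.

Fix a free ultrafilter $\omega$. Write $y^r$ for right multiplication by $y\in\cM$, and let $\cM^r$ be the algebra of these operators. Define a positive functional on $\cM\odot\cM^r$ by
\[
\mu(x\otimes y^r)=\lim_{n\to\omega}\langle xy^ru_n,u_n\rangle=\lim_{n\to\omega}\tau(u_n^\ast xu_ny).
\]
The functional $X\mapsto\lim_{n\to\omega}\langle Xu_n,u_n\rangle$ vanishes on $\fI_\cF$. So $\mu$ is continuous for the minimal norm on $\sfA\odot\sfA^r$. It is normal in each variable, because
\[
|\mu(x\otimes y^r)|\leq\min(\Vert x\Vert_1\Vert y\Vert,\Vert x\Vert\Vert y\Vert_1).
\]
The algebra $\sfA$ is exact and weakly dense in $\cM$. Therefore minimal continuity of this binormal functional passes from $\sfA\odot\sfA^r$ to $\cM\odot\cM^r$ \cite[Lemma 9.2.9 and Theorem 9.3.1]{BO}.

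For $x,y\in\cQ'\cap p\cM p$ we have $\mu(x\otimes y^r)=\tau(xy)$. So the trace on $\cQ'\cap p\cM p$ is an amenable trace \cite[Theorem 6.2.7]{BO}. By Connes' theorem this algebra is amenable.
\end{proof}

\end{document}
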